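\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.3cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\T}{\mathbb T}
\newcommand{\bh}{\mathbf h}
\newcommand{\ee}{\mathbf e}
\newcommand{\eps}{\varepsilon}
\newcommand{\meas}{\operatorname{meas}}

\title{A sharp threshold for patterns in the last digits of the logistic map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When the logistic map is iterated without rounding, its last decimal digits become fixed or periodic. Valle and Bruno inferred from computations the classes of fixed digits, the periods, and the mean frequency of a single digit. We prove these laws, correct the number of classes, and pass from single digits to patterns. Take $k$ adjacent digits from each of $r$ consecutive iterates, with $r$ fixed. Along almost every run of $N$ iterates, for any $N$ up to the period, these patterns are equidistributed in total variation if $10^{rk}/N\to0$. They are as far as possible from equidistribution if $10^{rk}/N\to\infty$. The estimate is uniform in $r$, gives the entropy of the patterns up to a bounded error, and also holds for the power generator modulo odd prime powers.
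\end{abstract}

\section{Introduction}

Much of what we know about chaos was first seen on a computer, and the logistic map has been a standard test case since the work of May~\cite{May}. A computer keeps the leading digits of an orbit and discards the rest. If the parameter and the seed are terminating decimals, however, every iterate is again a terminating decimal, and one can ask what its last digits do.

Liu, Zhang and Song~\cite{Liu} noticed regularities in these digits, and Valle and Bruno~\cite{VB} described them numerically. (See also~\cite{VB24}; our comparisons are with~\cite{VB}.) They reported one or three classes of fixed digits, depending on the parameter. When $s$ digits stay fixed, they found that the $l$th digit from the right has period $4\cdot5^{l-s-1}$, and that each of the ten digits fills about a tenth of a long cycle.

The mechanism is repeated squaring modulo powers of $2$ and $5$, whose cycles are well understood~\cite{Sha,FL}. Squaring is a case of the power generator of pseudorandom numbers. Its multidimensional distribution modulo prime powers was studied by Friedlander, Hansen and Shparlinski~\cite{FHS}. See~\cite{EM} for parts of the period, and~\cite{MS} for very short segments of a related generator. Results of this kind bound the discrepancy, that is, the error in each box separately.

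Our main contribution is the optimal range of equidistribution for patterns of $r\times k$ digits. We prove that their distribution along a run of $N$ iterates is, on average over the starting time, within
\[
C\,r^6\,(10^{rk}/N)^{1/(144r^3)}
\]
of the uniform distribution in total variation. Since $N$ samples show at most $N$ patterns, the threshold $10^{rk}\approx N$ cannot be improved. The frequency law of~\cite{VB} is the case of one digit and one full period. To our knowledge the threshold is also new for the power generator. For $r\ge3$ it lies beyond the range in which every box receives its share of points.

To prove the estimate we interpolate the orbit by a $p$-adic curve and treat time as an extra coordinate. We then split its Fourier series according to the size of the second derivative of the phase. From each piece we remove a small exceptional set, using the non-divergence method of Kleinbock and Margulis~\cite{KM}, made $p$-adic in~\cite{KT}. The idea of removing such a set before counting is due to Beresnevich and Yang~\cite{BY}, and was combined with Fourier analysis in~\cite{SST}.

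Sec.~\ref{sec:dyn} fixes notation and Sec.~\ref{sec:log} reduces the logistic map to squaring. Fixed digits are treated in Sec.~\ref{sec:fixed} and periodic digits in Sec.~\ref{sec:per}. The main result is in Sec.~\ref{sec:pat}, followed by a discussion in Sec.~\ref{sec:disc} and the conclusion in Sec.~\ref{sec:conc}.

\section{Dynamical systems on digit strings}\label{sec:dyn}

Decimal strings that are infinite to the left form the ring $\Z_{10}=\Z_2\times\Z_5$. Two strings share their last $l$ digits exactly when they agree modulo $2^l$ and modulo $5^l$. We write $v_p$ and $|\cdot|_p$ for the $p$-adic valuation and absolute value, and $\meas$ for the Haar probability measure on $\Z_p$. For $y\in\Q_p$, let $\{y\}\in\T=\mathbb R/\Z$ be its $p$-adic fractional part, and put $\ee(y)=\exp(2\pi i\{y\})$. We use the same symbol $\ee$ for the usual character of $\T$.

Let $p$ be odd, and let $\Z_p\langle u\rangle$ be the ring of power series over $\Z_p$ whose coefficients tend to $0$. We use three standard facts~\cite{Kob}.
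\begin{enumerate}
\item The exponential and the logarithm are inverse isometries between $p\Z_p$ and $1+p\Z_p$. Also $v_p(n!)\le(n-1)/2$ for $n\ge1$.
\item (Hensel.) If $F\in\Z_p\langle u\rangle$ and $v_p(F(u))>2v_p(F'(u))$ at some $u\in\Z_p$, then $F$ has a zero in $\Z_p$ within $|F(u)/F'(u)|_p$ of $u$.
\item (Weierstrass.) Let $F=\sum a_nu^n\ne0$ with $a_n\to0$, and let $n_0$ be the last index at which $|a_n|_p$ is maximal. Then $|F(u)|_p=|a_{n_0}|_p\prod_{i=1}^{n_0}|u-w_i|_p$ on $\Z_p$, with $w_i$ algebraic over $\Q_p$.
\end{enumerate}

\begin{definition}
The \emph{distance from uniformity} of a probability distribution $\nu$ on a finite set $\mathcal A$ is the total variation distance $\max_{A\subset\mathcal A}\,(\nu(A)-\#A/\#\mathcal A)$.
\end{definition}

\section{Logistic map}\label{sec:log}

Let $x_{n+1}=\mu x_n(1-x_n)$, where $\mu\in(0,4]$ and $x_0\in(0,1)$ are terminating decimals. We assume throughout that the orbit is infinite and that $\mu\ne2$. The non-chaotic parameter $\mu=2$ has degenerate orbits such as $0.45,\ 0.495,\ 0.49995,\dots$

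Let $X_n$ be the integer formed by the digits of $x_n$, without trailing zeros. \emph{Position $l$} means the $l$th digit from the right. In Secs.~\ref{sec:log}--\ref{sec:per}, implied constants depend on the orbit.

Put $y_n=\mu(\frac12-x_n)$. Then $|y_n|\le2$ and
\[
y_{n+1}=y_n^2+\kappa,\qquad \kappa=\mu(2-\mu)/4\ne0.
\]
Let $p\in\{2,5\}$. If $|y_n|_p$ ever exceeds $\max(1,|\kappa|_p)$, it is squared at every later step. Then $v_p(y_n)=-\alpha_p2^n$ for large $n$, with $\alpha_p>0$. Otherwise $|y_n|_p$ is bounded, and we put $\alpha_p=0$. An infinite orbit has unbounded denominators, so $\alpha=\max(\alpha_2,\alpha_5)>0$.

\begin{definition}
The \emph{class} of the orbit is $S=\{p\in\{2,5\}:\alpha_p=\alpha\}$. Put $t=\max_{p\in S}v_p(\mu)$ and $\gamma=-10^t/\mu$. The \emph{string} of the class is the element $c_S\in\Z_{10}$ whose $p$-component is $\gamma$ for $p\in S$ and $0$ for $p\notin S$.
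\end{definition}

The next lemma is a form of B\"ottcher's conjugacy to the squaring map.

\begin{lemma}\label{lem:sq}
For large $n$, the iterate $x_n$ has $\alpha2^n+t$ decimal places, and:
\begin{enumerate}
\item[(a)] if $p\notin S$, then $v_p(X_n)\ge(\alpha-\alpha_p)2^n-O(1)$;
\item[(b)] if $2\in S$, then $v_2(X_n-\gamma)\ge n-O(1)$;
\item[(c)] if $5\in S$, there is a nonzero $\zeta\in5\Z_5$ with $v_5(X_n-\gamma e^{2^n\zeta})\ge\alpha2^n-O(1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For large $n$ put $u_n=10^{\alpha2^n}$ and $Y_n=u_ny_n$. Then $Y_n$ is an integer prime to each $p\in S$, and
\[
Y_{n+1}=Y_n^2+\kappa u_n^2,\qquad 10^tu_nx_n=\gamma Y_n+10^tu_n/2 .
\]
At $p\in S$ the last expression has valuation $v_p(\gamma)\ge0$, with equality for at least one such $p$. At $p\notin S$ its valuation is at least $(\alpha-\alpha_p)2^n-O(1)$. So it equals $X_n$, which proves the first assertion and (a).

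If $2\in S$, the identity $Y_{n+1}-1=(Y_n-1)(Y_n+1)+\kappa u_n^2$ gives $v_2(Y_n-1)\ge n-O(1)$ by induction. This proves (b).

Let $5\in S$. For large $n$ we have $Y_{n+2}\equiv Y_n^4\equiv1\pmod5$. With $5$-adic error terms, $\log Y_{n+1}=2\log Y_n+O(u_n^2)$. Hence $2^{-n}\log Y_n$ has a limit $\zeta\in5\Z_5$, and $Y_n=e^{2^n\zeta}+O(u_n^2)$.

It remains to exclude $\zeta=0$. In that case $Y_{n+1}=1+O(u_n^4)$, and taking a square root gives $Y_n=1-\kappa u_n^2/2+O(u_n^4)$. The integer $Y_n-1+\kappa u_n^2/2$ is then divisible by $625^{\alpha2^n-O(1)}$ and has real size $O(100^{\alpha2^n})$. It therefore vanishes for large $n$. This contradicts $|Y_n|\le2u_n$ and $\kappa\ne0$.
\end{proof}

\section{Fixed digits}\label{sec:fixed}

\subsection{Case: $\mu=4.0$}

Written as elements of $\Z_2\times\Z_5$, the three strings are
\[
c_{\{5\}}=(0,-\tfrac14)=\dots222656,\quad
c_{\{2,5\}}=(-25,-25)=\dots999975,\quad
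c_{\{2\}}=(-25,0)=\dots734375 .
\]
These are the three strings found in~\cite{VB}. There the first two are called \emph{stable}, because the number of fixed digits settles down. The third is called \emph{expansive}, because that number keeps growing.

\subsection{General case}

\begin{theorem}\label{thm:fixed}
For every $\mu\neq2$ all three classes occur, and their strings are distinct. If $S=\{2\}$, at least the last $n-O(1)$ digits of $x_n$ are those of $c_S$. If $5\in S$, then for large $n$ the iterate $x_n$ shares exactly its last $s=v_5(\gamma\zeta)\ge1$ digits with $c_S$.
\end{theorem}

\begin{proof}
The seed $2^{-a}5^{-b}$, with $a$ and $b$ large, has $\alpha_2=a-v_2(\mu)$ and $\alpha_5=b-v_5(\mu)$. So every class occurs. The class can be read from the nonzero components of $c_S$. The rest follows from Lemma~\ref{lem:sq}, since $v_5(\gamma e^{2^n\zeta}-\gamma)=v_5(\gamma\zeta)$.
\end{proof}

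Accordingly, we call an orbit \emph{stable} if $5\in S$. The one-class case of~\cite{VB} does not occur. For example, $\mu=3.912$ is listed there as having one class, but its three strings end in $2$, $8875$ and $6875$, and $0.875$ is mapped to $0.427875$. A search that adds one digit at a time misses the last two strings, because $0.5$ is mapped to $0.978$.

\section{Periodic digits}\label{sec:per}

\subsection{Case: $\mu=4.0$}

The seed $x_0=0.01$ has $\alpha_2=0$, $\alpha_5=2$ and $s=1$. By the theorem below, positions $2,3,4$ have periods $4,20,100$. In position $3$ each digit occurs twice per cycle. In position $4$ each even digit occurs $11$ times and each odd digit $9$ times.

\subsection{General case}

Take a stable orbit and write $c=c_S$. Let $W_n\in\Z_{10}$ have the same $2$-component as $c$, and $5$-component $\gamma e^{2^n\zeta}$. For $l>s$ put $P_l=4\cdot5^{l-s-1}$.

\begin{theorem}\label{thm:per}
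\begin{enumerate}
\item[(a)] The last $n-O(1)$ digits of $x_n$ are those of $W_n$. If $S=\{5\}$, this holds for the last $(\alpha_5-\alpha_2)2^n-O(1)$ digits.
\item[(b)] For $l>s$, the digit of $W_n$ in position $l$ has least period $P_l$.
\item[(c)] For $l\ge s+2$, the digit $d$ occurs in position $l$ exactly
\[
P_l/10+(-1)^d\big(\lfloor2\theta_{s+1}\rfloor-\lfloor2\theta_s\rfloor\big)
\]
times per cycle, where $\theta_j=(c\bmod2^l5^j)/(2^l5^j)$. In particular, every count is within $1$ of the mean.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (a) follows from Lemma~\ref{lem:sq}. Since $2$ is a primitive root modulo every power of $5$, the sequence $W_n\bmod10^l$ has period $P_l$. In one period it runs once through the residues that are congruent to $c$ modulo $2^l5^s$ but not modulo $2^l5^{s+1}$. This proves (b) for $l=s+1$.

Let $l\ge s+2$ and $T=P_l/5$. Replacing $n$ by $n+T$ preserves the last $l-1$ digits and changes the digit in position $l$ by some $\delta_n$ modulo $10$. We have
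\[
10^{l-1}\delta_n\equiv W_{n+T}-W_n\equiv2^n(2^T-1)\gamma\zeta\pmod{5^l},
\]
and the right side has valuation exactly $l-1$. So $\delta_n\equiv2^n\delta_0\not\equiv0\pmod5$. The least period of the digit is therefore a multiple of $4$ that divides $P_l$ but not $T$. It must be $P_l$.

For (c), take $j\in\{s,s+1\}$ and put $m=5^{l-j-1}$. The residues congruent to $c$ modulo $2^l5^j$ are $2^l5^j(i+\theta_j)$ with $0\le i<5m$. Such a residue has digit $d$ in position $l$ when $dm/2\le i+\theta_j<(d+1)m/2$. As $m$ is odd, this happens for $m/2+(-1)^d(\frac12-\lfloor2\theta_j\rfloor)$ values of $i$. Subtracting the count for $j=s+1$ from the count for $j=s$ gives the formula.
\end{proof}

\section{Frequency of patterns}\label{sec:pat}

Fix a stable orbit and integers $l>s$, $1\le k\le l$ and $r\ge1$. The \emph{window} at time $n$ is the $r\times k$ array of the digits of $x_n,\dots,x_{n+r-1}$ in positions $l-k+1,\dots,l$. After a transient, the windows repeat with period $P_l$. For $M$ beyond the transient, let $\tau(M,N)$ be the distance from uniformity of the windows at times $M,\dots,M+N-1$, as a distribution on the $10^{rk}$ possible patterns.

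\subsection{Case: $\mu=4.0$}

For $x_0=0.01$, a cycle in position $l$ has $4\cdot5^{l-2}$ terms. Most patterns are therefore missing once $rk$ is well above $l\log_{10}5\approx0.699\,l$. The next theorem shows that this shortage of samples is the only obstruction. For every $\eps>0$, the windows over a cycle become equidistributed as $l\to\infty$ provided that $rk\le(\log_{10}5-\eps)l$ and $r\le l^{1/3-\eps}$.

\subsection{General case}

\begin{theorem}[Main result]\label{thm:main}
There is a constant $C$, depending only on $s$, such that for all $l,k,r$ as above and all $1\le N\le P_l$,
\begin{equation}\label{eq:main}
\frac1{P_l}\sum_{M\bmod P_l}\tau(M,N)\le C\,r^6\Big(\frac{10^{rk}}N\Big)^{1/(144r^3)} .
\end{equation}
Conversely, $\tau(M,N)\ge1-N/10^{rk}$ for every $M$.
\end{theorem}

For $N=P_l$ the average is not needed, since $\tau(M,P_l)$ does not depend on $M$.

\begin{corollary}\label{cor:ent}
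The Shannon entropy of the windows in a run of length $N\le P_l$, averaged over $M$, equals $\min(rk\log10,\log N)+O_{r,s}(1)$.
\end{corollary}

\begin{corollary}\label{cor:pow}
Let $p$ be an odd prime, and let $q,\vartheta\ge2$ be integers prime to $p$. For $B\ge2$, cut $\T^r$ into $B^r$ cubes of side $1/B$, and record the cube containing
\[
p^{-l}\big(\vartheta^{q^n},\dots,\vartheta^{q^{n+r-1}}\big)\bmod1 .
\]
For every $N$ up to the period of $\vartheta^{q^n}\bmod p^l$, the distance from uniformity along a run of length $N$, averaged over the starting points in the cycle, is $O_{p,q,\vartheta}\big(r^6(B^r/N)^{1/(144r^3)}\big)$.
\end{corollary}

\subsubsection{Reduction to a $p$-adic curve}

Let $p$ be an odd prime and let $q\ge2$ be prime to $p$. Take nonzero $z_0,\omega\in p\Z_p$ and units $\rho_0,\dots,\rho_{r-1}\in\Z_p$. For $u\in\Z_p$ put
\[
z(u)=z_0e^{\omega u},\qquad
\psi_i(u)=\rho_i\,\frac{e^{q^iz(u)}-e^{q^iz_0}}{\omega z_0},\qquad \sigma=v_p(\omega z_0).
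\]
The map $u\mapsto z(u)$ sends $\Z_p$ onto $z_0+p^\sigma\Z_p$ and multiplies distances by $p^{-\sigma}$. Each $\psi_i$ lies in $\Z_p\langle u\rangle$, because $(e^{\omega u}-1)/\omega$ does, and the same holds with $\omega z_0$ in place of $\omega$. For $L=p^\lambda$, the point $\xi(u)=(\{\psi_i(u)/L\})_{i<r}\in\T^r$ depends only on $u\bmod L$.

From now on $v=v_p$, and unless indicated otherwise all constants depend only on $p,q,\sigma$.

\begin{theorem}\label{thm:curve}
Cut $\T^r$ into $B^r$ cubes by any translate of the grid of side $1/B$, where $B\ge2$. For $1\le N\le L$, consider the distribution of the cube containing $\xi(u)$ for $M\le u<M+N$. Its distance from uniformity, averaged over $M\bmod L$, is $\ll r^6(B^r/N)^{1/(144r^3)}$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main} from Theorem~\ref{thm:curve}]
The lower bound holds because a run shows at most $N$ patterns. For the upper bound we may assume $N\ge10^{rk}$.

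Row $i$ of the window at time $n$ consists of the first $k$ decimals of $(W_{n+i}\bmod10^l)/10^l$. Modulo $1$, this number is a constant, coming from the $2$-component, plus $\{\gamma e^{2^{n+i}\zeta}/10^l\}$. On a progression $n=n_0+4u$ it is therefore a constant plus $\xi_i(u)$, with
\[
p=5,\quad q=2,\quad z_0=2^{n_0}\zeta,\quad\omega=\log16,\quad
\rho_i=\frac{\gamma\omega z_0}{2^l5^{s+1}},\quad L=\frac{P_l}4 .
\]
Here $\sigma\le s+1$. A run of length $N$ consists of four such progressions of length $\lfloor N/4\rfloor$ and at most three further terms. The distance from uniformity is convex, so Theorem~\ref{thm:curve} with $B=10^k$ gives~\eqref{eq:main}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:ent}]
The upper bound is immediate. For the lower bound, choose $M$ and a time in its run uniformly at random. Let $\nu$ be the frequency, in that run, of the window seen at that time. The mean entropy is the expectation of $-\log\nu$.

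Let $1\le k'\le k$. If $\nu\ge2\cdot10^{-rk'}$, then the pattern in the leftmost $k'$ columns also has frequency at least $2\cdot10^{-rk'}$. The total frequency of such patterns is at most twice the distance from uniformity of the $r\times k'$ windows. Hence, by~\eqref{eq:main},
\[
\Pr\big(-\log\nu\le rk'\log10-\log2\big)\ll_{r,s}(10^{rk'}/N)^{1/(144r^3)} .
\]
Let $k_0$ be the largest integer in $[0,k]$ with $10^{rk_0}\le N$. Summing this geometric tail over $k'\le k_0$ shows that the expectation is at least $rk_0\log10-O_{r,s}(1)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:pow}]
Write $\vartheta=\chi e^\zeta$ in $\Z_p$, with $\chi^{p-1}=1$ and $0\ne\zeta\in p\Z_p$. Choose $T\geq1$ such that $q^T\equiv1\pmod p$ and $T$ is an eventual period of $\chi^{q^n}$. On the progression $n=n_0+Tu$, with $n_0$ large, the points form a translate of $\xi(u)$, with
\[
z_0=q^{n_0}\zeta,\quad\omega=\log q^T,\quad\rho_i=\chi^{q^{n_0+i}}\omega z_0/p^\sigma,\quad L=p^{l-\sigma}.
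\]
We may assume $l\ge\sigma$, since otherwise $N$ is bounded. The period divides $TL$. Split each run into $T$ progressions, as in the proof of Theorem~\ref{thm:main}.
\end{proof}

\subsubsection{Exponential polynomials}

Put $Z=12r^2$. Let $\Theta$ consist of $0$, the numbers $q^i$, and the numbers $q^i+q^{i'}$ with $i<i'$, where all indices lie in $[0,r)$. These numbers are distinct and lie in $[0,q^r]$, and $\#\Theta\le2r^2$. Zero estimates like the following are classical~\cite{vdP}.

\begin{lemma}\label{lem:exp}
Let $G(z)=\sum_{\theta\in\Theta}Q_\theta(z)e^{\theta z}$, where the $Q_\theta\in\Q_p[z]$ have degree at most $2$ and are not all zero. Let $\Omega\subset p\Z_p$ be a ball of radius $p^{-t}$.
\begin{enumerate}
\item[(a)] $G$ has at most $Z$ zeros in $\Omega$. For $0<\eps<1$, the proportion of $\Omega$ on which $|G|_p\le\eps\sup_\Omega|G|_p$ is at most $Z\eps^{1/Z}$.
\item[(b)] If $t=\sigma$ and $a$ is the leading coefficient of some nonzero $Q_\theta$, then $\sup_\Omega|G|_p\ge C^{-r^3}|a|_p$.
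\end{enumerate}
\end{lemma}

\begin{proof}
Let $m=3\#\Theta\le Z/2$, fix $z_1\in\Omega$, and put $\mathcal M=\max_{i<m}|G^{(i)}(z_1)|_p$. Write $\partial=d/dz$. The operator
\[
(\partial-\theta)^{\deg Q_\theta}\prod_{\theta'\ne\theta}(\partial-\theta')^3
\]
has integer coefficients and order less than $m$. It sends $G$ to $a\,(\deg Q_\theta)!\prod_{\theta'\neq\theta}(\theta-\theta')^3e^{\theta z}$. Hence $\mathcal M\ge|a|_p\,q^{-rm}>0$.

The monic operator $\prod_\theta(\partial-\theta)^3$ kills $G$, so $|G^{(n)}(z_1)|_p\le\mathcal M$ for all $n$. Expand $G(z_1+p^tw)=\sum a_nw^n$ and put $\mathcal G=\max|a_n|_p$. Then
\[
\mathcal G\ge\mathcal Mp^{-t(m-1)},\qquad |a_n|_p\le\mathcal Mp^{-tn/2}<\mathcal G\quad\text{for }n\ge2m .
\]
By the Weierstrass theorem, $|G(z_1+p^tw)|_p=\mathcal G\prod|w-w_i|_p$ with fewer than $Z$ factors. If this is at most $\eps\mathcal G$, some factor is at most $\eps^{1/Z}$. The set of such $w$ has measure at most $Z\eps^{1/Z}$. Since $\sup_\Omega|G|_p\le\mathcal G$, this proves (a). Taking $\eps=(2Z)^{-Z}$ shows that $\sup_\Omega|G|_p\ge(2Z)^{-Z}\mathcal G$, and (b) follows.
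\end{proof}

For $\bh=(j,h)\in\Z\times\Z^r$ define the phase
\[
\Phi_\bh(u)=ju+\sum_{i<r}h_i\psi_i(u).
\]
With $z=z(u)$ we have
\begin{equation}\label{eq:F}
\Phi_\bh'(u)=F_\bh(z):=j+\frac z{z_0}\sum_{i<r}h_i\rho_iq^ie^{q^iz},\qquad\Phi_\bh''(u)=\omega zF_\bh'(z),
\end{equation}
and $|\omega z|_p=p^{-\sigma}$. For $\bh\ne0$, Lemma~\ref{lem:exp} shows that $\Phi_\bh'$ has at most $Z$ zeros in $\Z_p$. Hensel's lemma then gives
\begin{equation}\label{eq:hensel}
\meas\{u:v(\Phi_\bh'(u))\ge a,\ v(\Phi_\bh''(u))=b\}\le Zp^{b-a}\qquad(a>2b).
\end{equation}

\subsubsection{Exceptional sets}

The next lemma is the Kleinbock--Margulis argument~\cite{KM,KT}. We include a proof because we need its dependence on the dimension.

\begin{lemma}\label{lem:KM}
Let $\Lambda(u)$, $u\in\Z_p$, be a locally constant family of subgroups of finite index in $\Z^n$. Fix a Euclidean norm on $\mathbb R^n$. For a rational subspace $V$, let $\mathcal C_u(V)$ be the covolume of $V\cap\Lambda(u)$ in $V$, with $\mathcal C_u(0)=1$. Suppose that for every $V$:
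\begin{enumerate}
\item[(i)] for every ball $\Omega$ and every $0<\eps<1$, the proportion of $\Omega$ on which $\mathcal C_u(V)\le\eps\sup_\Omega\mathcal C(V)$ is at most $Z\eps^{1/Z}$;
\item[(ii)] $\sup_{u\in\Z_p}\mathcal C_u(V)\ge R^{\dim V}$.
\end{enumerate}
Then, for $\eps>0$, the set of $u$ for which $\Lambda(u)$ has a nonzero vector of length at most $\eps R$ has measure at most $pnZ\eps^{1/Z}$.
\end{lemma}

\begin{proof}
Assume $\eps<1$ and rescale the norm so that $R=1$. Call $V\neq0$ \emph{small} on a ball $\Omega$ if $\sup_\Omega\mathcal C(V)<1$. No subspace is small on $\Z_p$, and smallness passes to sub-balls. Going down the tree of balls, attach to each ball a maximal chain of subspaces that are small on it, extending the chain of its parent.

If $V$ enters the chain at $\Omega$, then by maximality it is not small on the parent of $\Omega$. Applying (i) to the parent shows that $\{u\in\Omega:\mathcal C_u(V)\le\eps\}$ has measure at most $pZ\eps^{1/Z}\meas\Omega$. The balls at which a subspace of a given dimension enters are disjoint. So the union $U$ of all these sets has measure at most $pnZ\eps^{1/Z}$.

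Let $u\notin U$ and $0\ne\bh\in\Lambda(u)$. Take the chain of a ball around $u$ on which $\Lambda$ is constant. Let $V$ be its largest member not containing $\bh$, or $V=0$ if there is none. Then $V^+=V+\mathbb R\bh$ is comparable with every member of the chain. If $V^+$ belongs to the chain, then $\mathcal C_u(V^+)>\eps$ because $u\notin U$. If it does not, then $\mathcal C_u(V^+)\ge1$ by maximality. In both cases
\[
\eps<\mathcal C_u(V^+)\le\mathcal C_u(V)\,\|\bh\|\le\|\bh\|. \qedhere
\]
\end{proof}

For integers $a,b\ge0$ and real $J,H\ge1$ put
\[
\Lambda_{a,b}(u)=\{\bh\in\Z^{r+1}:v(\Phi_\bh'(u))\ge a,\ v(\Phi_\bh''(u))\ge b\},\qquad
\mathcal R(J,H)=[-J,J]\times[-H,H]^r .
\]

\begin{lemma}\label{lem:box}
Let $r\ge2$ and $K>0$. Each of the following sets has measure $\ll r^3K^{-1/(18r^3)}$.
\begin{enumerate}
\item[(a)] The set of $u$ with $\Lambda_{a,b}(u)\cap\mathcal R(J,H)\ne\{0\}$, provided that $\max(J,H)\le p^a/K$ and $JH^r\le p^{a+b}/K$.
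\item[(b)] The set of $u$ with $v(\Phi_{(0,h)}''(u))\ge b$ for some nonzero $h\in\Z^r\cap[-H,H]^r$, provided that $H^r\le p^b/K$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We apply Lemma~\ref{lem:KM} with $\|\bh\|^2=j^2/J^2+\sum h_i^2/H^2$. Let $V\ne0$ be a rational subspace, and let $\bh,\tilde\bh$ range over a basis of $V\cap\Z^{r+1}$.

The index of $V\cap\Lambda_{a,b}(u)$ in $V\cap\Z^{r+1}$ is the order of the subgroup of $(\Q_p/\Z_p)^2$ generated by the vectors $(p^{-a}\Phi_\bh',\,p^{-b}\Phi_\bh'')$. This order is the largest $p$-adic absolute value of a $2\times2$ minor formed from these vectors and the two unit vectors. By~\eqref{eq:F}, it is the largest of the numbers
\begin{equation}\label{eq:index}
1,\qquad p^a|F_\bh|_p,\qquad p^{b-\sigma}|F_\bh'|_p,\qquad p^{a+b-\sigma}|F_\bh F_{\tilde\bh}'-F_\bh'F_{\tilde\bh}|_p .
\end{equation}
The last function equals
\[
\frac1{z_0}\sum_i(j\tilde h_i-\tilde jh_i)\rho_iq^i(1+q^iz)e^{q^iz}
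+\frac{z^2}{z_0^2}\sum_{i<i'}(h_i\tilde h_{i'}-h_{i'}\tilde h_i)\rho_i\rho_{i'}q^{i+i'}(q^{i'}-q^i)e^{(q^i+q^{i'})z}.
\]
So Lemma~\ref{lem:exp} applies to every nonzero function in~\eqref{eq:index}. Applying its part (a) to the term with the largest supremum on a given ball proves hypothesis (i).

The basis is linearly independent modulo $p$. Hence each $\bh$ has a unit coordinate, and each pair of distinct basis vectors has a unit $2\times2$ minor. By Lemma~\ref{lem:exp}(b), there is $E=C^{r^3}$ such that the supremum of the index is at least $p^a/E$ if $\dim V=1$, and at least $p^{a+b}/E$ if $\dim V\ge2$.

Some Pl\"ucker coordinate of $V\cap\Z^{r+1}$ is a nonzero integer. Its covolume is therefore at least $1/\max(J,H)$ in the first case and at least $1/(JH^r)$ in the second. Thus $\sup_u\mathcal C_u(V)\ge K/E$.

The claim is trivial if $K<E$. Otherwise (ii) holds with $R=(K/E)^{1/(r+1)}$. Vectors of $\mathcal R(J,H)$ have length at most $\sqrt{r+1}$, and $(r+1)Z\le18r^3$. Lemma~\ref{lem:KM} now bounds the measure by $O\big(r^3(E/K)^{1/(18r^3)}\big)$, and $E^{1/(18r^3)}\ll1$.

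(b) Use the subgroups of $\Z^r$ defined by $v(\Phi''_{(0,h)}(u))\ge b$, with the norm $(\sum h_i^2)^{1/2}/H$. The index is now the largest of $1$ and the numbers $p^{b-\sigma}|F'_{(0,h)}|_p$. Its supremum is at least $p^b/E$, and the covolume of $V\cap\Z^r$ is at least $H^{-r}$. The proof ends as before.
\end{proof}

\subsubsection{The smoothed distribution}

Let $J,H$ be positive integers. Let $\mathcal K$ be the product of Fej\'er kernels on $\T\times\T^r$ with Fourier coefficients
\[
\widehat{\mathcal K}(\bh)=(1-|j|/J)_+\prod_i(1-|h_i|/H)_+ .
\]
It is nonnegative and has integral $1$. Put $\Xi(u)=(\{u/L\},\xi(u))$ and
\[
g(x)=\int_{\Z_p}\mathcal K(x-\Xi(u))\,du=\int_{\Z_p}\sum_\bh\widehat{\mathcal K}(\bh)\,\ee(\bh\cdot x)\,\ee(-\Phi_\bh(u)/L)\,du .
\]

\begin{proposition}\label{prop:L1}
With $\Delta=JH^r/L$, we have $\|g-1\|_1\ll r^6\Delta^{1/(72r^3)}$.
\end{proposition}

\begin{proof}
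Since $\|g-1\|_1\le2$, we may assume $\Delta\le C_0^{-r^3}$ for a large constant $C_0$. In particular $J<L$, so the frequencies $(j,0)$ with $j\ne0$ contribute nothing to $g$.

\medskip\noindent\emph{Step 1: the case $r=1$.}
Let $0<|h|<H$ and $n=v(h)$, so that $\lambda-n\ge2$. Put $I(\bh)=\int\ee(-\Phi_\bh/L)\,du$. Shifting $u$ by $p^{\lambda-n}$ shows that $I(\bh)=0$ unless $p^n\mid j$. If $p^n\mid j$, the phase is linear modulo $L$ on balls of radius $p^{-\lceil(\lambda-n)/2\rceil}$, so
\[
|I(\bh)|\le\meas\{u:v(\Phi'_{\bh/p^n}(u))\ge\lfloor(\lambda-n)/2\rfloor\}.
\]
This set is empty if $j=0$, because $\psi_0'(u)$ is a unit. In general $v(\psi_0''(u))=v(\omega)$ for all $u$. So the measure is $\ll p^{-(\lambda-n)/2}$, by~\eqref{eq:hensel} if $\lfloor(\lambda-n)/2\rfloor>2v(\omega)$ and trivially otherwise. Parseval's identity gives
\[
\|g-1\|_2^2\ll\sum_{n\ge0}\frac H{p^n}\,\frac J{p^n}\,\frac{p^n}L\ll\Delta .
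\]
From now on $r\ge2$.

\medskip\noindent\emph{Step 2: decomposition.}
Let $b_1$ be the least integer with $p^{b_1}\ge H^r\Delta^{-1/2}$, and let $b_*=\min(b_1,\lfloor\lambda/3\rfloor)$. For $0\le b<b_*$, define $g_b$ like $g$, but with the inner sum restricted to those $\bh$ with $v(\Phi''_\bh(u))=b$. Define $g_{b_*}$ by the restriction $v(\Phi''_\bh(u))\ge b_*$. Then $g=\sum_{b\le b_*}g_b$. For $U\subset\Z_p$, let $g_b^U$ be the part of the integral over $U$.

Restricting the Fourier series of $\mathcal K$ to a subgroup of finite index produces an average of translates of $\mathcal K$, which has $L^1$ norm $1$. For each $u$, the integrand of $g_b$ is a translate of such a function or of the difference of two. Hence
\begin{equation}\label{eq:bad}
\|g_b^U\|_1\le2\meas U,\qquad \|g_{b_*}^U\|_1\le\meas U .
\end{equation}

For $b\le b_*$ put $t=\lceil(\lambda-b)/2\rceil$ and $a=\lambda-t$. Then
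\[
t\ge\lambda/3\ge b,\qquad 2t+b\ge\lambda,\qquad 2a\ge\lambda+b-1 .
\]
If $b<b_*$, then $b\le\lambda/3-1$, so also $t>b$ and $a>2b$.

The function $\Phi''_\bh$ is constant modulo $p^t$ on balls of radius $p^{-t}$. So the restriction defining $g_b$ is constant on each such ball. Where it holds, Taylor's formula gives, for $w\in\Z_p$,
\[
\Phi_\bh(u+p^tw)\equiv\Phi_\bh(u)+p^tw\,\Phi_\bh'(u)\pmod L,\qquad
\Phi_\bh'(u+p^tw)\equiv\Phi_\bh'(u)\pmod{p^a}.
\]
Two conclusions follow. First, $\Lambda_{a,b}(u)$ is constant on these balls. Second, such a ball contributes to the $\bh$th Fourier coefficient of $g_b$ only if $\bh\in\Lambda_{a,b}(u)$ on it.

\medskip\noindent\emph{Step 3: the last piece.}
Suppose first that $b_*=b_1$. Let $U$ be the set in Lemma~\ref{lem:box}(b), with $b=b_*$ and $K=\Delta^{-1/2}$. For $u\notin U$, the integrand of $g_{b_*}$ contains only the frequencies $(j,0)$. It is therefore the Fej\'er kernel in the time variable, centred at $\{u/L\}$. The integral of that kernel over all $u\in\Z_p$ is $1$. Hence $\|g_{b_*}-1\|_1\le2\meas U$.

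Suppose now that $b=b_*<b_1$, so that $b=\lfloor\lambda/3\rfloor$. Then $a\ge2\lambda/3-1$ and $a+b\ge\lambda-2$. Using $r\ge2$ and $p^b<H^r\Delta^{-1/2}$, we get
\[
JH^r=\Delta L\le\Delta p^{a+b+2},\qquad
H\le(\Delta L)^{1/2}\le\Delta^{1/2}p^{a+1},\qquad
J=\frac{\Delta L}{H^r}\le\Delta^{1/2}p^{a+2}.
\]
So Lemma~\ref{lem:box}(a) applies with $K=p^{-2}\Delta^{-1/2}$. Let $U$ be its exceptional set. By Step 2, only $\bh=0$ contributes to $g_{b_*}^{U^c}$, which therefore equals $1-\meas U$. Again $\|g_{b_*}-1\|_1\le2\meas U$. In both cases
\begin{equation}\label{eq:last}
\|g_{b_*}-1\|_1\ll r^3\Delta^{1/(36r^3)} .
\end{equation}

\medskip\noindent\emph{Step 4: the other pieces.}
Let $b<b_*$, and put $\eps=\Delta p^{-b}$ and $K=\eps^{-1/4}$. We have
\[
H\le(\Delta L)^{1/2}\le\eps^{1/2}p^{a+1/2}\le p^a/K .
\]
Put $J'=\min(J,p^a/K)$ and $H'=\min\big(H,(p^{a+b}/(KJ'))^{1/r}\big)$. Both are at least $1$, and Lemma~\ref{lem:box}(a) applies to $\mathcal R(J',H')$. Its exceptional set $U$ is a union of balls of radius $p^{-t}$, and
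\[
\meas U\ll r^3\eps^{1/(72r^3)} .
\]

For $u\notin U$, a box with sides $J',H',\dots,H'$ contains at most one point of $\Lambda_{a,b}(u)$. Covering $\mathcal R(J,H)$ by such boxes gives
\begin{equation}\label{eq:count}
\#\big(\Lambda_{a,b}(u)\cap\mathcal R(J,H)\big)\le3^{r+1}\frac{JH^r}{J'H'^r}
=3^{r+1}\max\big(1,\ KJp^{-a},\ KJH^rp^{-a-b}\big).
\end{equation}
By Step 2, the $\bh$th Fourier coefficient of $g_b^{U^c}$ has absolute value at most
\[
m(\bh)=\meas\{u\notin U:\bh\in\Lambda_{a,b}(u),\ v(\Phi''_\bh(u))=b\}.
\]
Here $m(0)=0$, and $m(\bh)\le Zp^{b-a}$ by~\eqref{eq:hensel}. The sum of $m(\bh)$ over $\mathcal R(J,H)$ is at most the right side of~\eqref{eq:count}. Therefore
\[
\|g_b^{U^c}\|_2^2\le3^{r+1}Z\max\big(p^{b-a},\ KJp^{b-2a},\ KJH^rp^{-2a}\big).
\]
We bound the three terms using $2a\ge\lambda+b-1$:
\begin{align*}
p^{b-a}&\le p^{-\lambda/3}\le\eps^{1/4}, &&\text{since } b\le\lambda/3-1\text{ and }\eps\ge p^{-4\lambda/3};\\
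KJp^{b-2a}&\le pK\Delta/H^r\le pK\eps^{1/2}=p\eps^{1/4}, &&\text{since } p^b<H^r\Delta^{-1/2};\\
KJH^rp^{-2a}&\le pK\eps=p\eps^{3/4}.
\end{align*}
As $\eps\le C_0^{-r^3}$, it follows that $\|g_b^{U^c}\|_2^2\le\eps^{1/8}$. Together with~\eqref{eq:bad}, this gives
\[
\|g_b\|_1\ll r^3(\Delta p^{-b})^{1/(72r^3)} .
\]
Summing this geometric series costs a factor $O(r^3)$. Adding~\eqref{eq:last} completes the proof.
\end{proof}

\subsubsection{Proof of Theorem~\ref{thm:curve}}

Put $\delta=B^r/N$. The claim is trivial unless $\delta\le C_1^{-r^3}$ for a large constant $C_1$, so we assume this. Choose
\[
\eta=\delta^{1/(8r+8)},\qquad H=\lceil r^2B/\eta^2\rceil,\qquad J=\lceil L/(N\eta^2)\rceil .
\]
Then $\eta\le\frac12$ and $\Delta\le2(2r^2)^r\delta^{3/4}\le\delta^{1/2}$.

Let $\nu_M$ be the empirical measure of $\xi(M),\dots,\xi(M+N-1)$. Let $A_M$ be a union of cubes for which $\nu_M(A_M)-|A_M|$ equals the distance from uniformity, where $|\cdot|$ is Lebesgue measure. Let $A_M^+$ be its neighbourhood of radius $\eta/(rB)$ in the maximum norm. The added points lie near the walls of the grid, so $|A_M^+|\le|A_M|+2\eta$.

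Let $I_M\subset\T$ be the image of the interval $[(M-\eta N)/L,\ (M+N-1+\eta N)/L]$. Then $|I_M|\le(1+2\eta)N/L$, and each point of $\T$ lies in at most $(1+2\eta)N$ of the $L$ arcs $I_M$.

The Fej\'er kernel with parameter $H$ is at most $1/(4Hx^2)$ for $|x|\le\frac12$. Its mass outside $[-y,y]$ is thus at most $1/(2Hy)$. If $M\le u<M+N$ and $\xi(u)\in A_M$, it follows that $\mathcal K(\cdot-\Xi(u))$ has mass at least $1-\eta$ in $I_M\times A_M^+$. Hence
\[
(1-\eta)\,\nu_M(A_M)\le\frac LN\int_{I_M\times A_M^+}g
\le(1+2\eta)(|A_M|+2\eta)+\frac LN\int_{I_M\times\T^r}|g-1| .
\]
Averaging over $M$ shows that the mean of $\nu_M(A_M)-|A_M|$ is $O(\eta+\|g-1\|_1)$. By Proposition~\ref{prop:L1}, this is $O(r^6\delta^{1/(144r^3)})$. \qed

\section{Discussions}\label{sec:disc}

Total variation allows a few exceptional patterns, and such patterns do exist. Fix a stable orbit and $r\ge3$, and let $l$ be large. Write $\gamma/10^l=\rho/5^{l'}$ with $\rho$ a $5$-adic unit, and put $t=\lceil l'/2\rceil$ and $Y_0=1+5^{v_5(\zeta)}$. During one cycle, $e^{2^n\zeta}\bmod5^{l'}$ takes all the values $Y=Y_0+5^tw/\rho$ with $0\le w<5^{l'-t}$. For these values,
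\[
\{\gamma Y^{2^i}/10^l\}=\{\gamma Y_0^{2^i}/10^l\}+2^iY_0^{2^i-1}w/5^{l'-t}\pmod1 .
\]
For $w$ up to a small constant times $5^{l/2}10^{-k}$, the resulting points lie in at most $2^r$ cubes of side $10^{-k}$. So some pattern occurs $\gg5^{l/2}10^{-k}$ times, while the mean count has order $5^l10^{-rk}$. Just below the threshold $10^{rk}\approx5^l$, the ratio of these numbers is exponentially large in $l$. Theorem~\ref{thm:main} therefore cannot be obtained by summing a discrepancy bound over the boxes.

Valle and Bruno suggested that the inner digits carry more entropy than the digits at the ends. Corollary~\ref{cor:ent} makes this precise for the right end and for averages over time. Over a cycle, the last $l$ digits have entropy $l\log5+O(1)$. In contrast, for fixed $r$, a window at position $l$ with $rk\le l\log_{10}5$ has the full entropy $rk\log10$, up to a bounded error.

They also expected the periodic digits to stay far from the decimal point. This fails when $\alpha_2=0$. For their example $\mu=4$, $x_0=0.01$, Theorem~\ref{thm:per}(a) shows that all but a bounded number of the digits of $x_n$ already lie on their cycles.

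Three limitations remain. For runs shorter than a period, our bound is an average over the starting time, whereas the estimates of~\cite{MS} hold for every segment. The threshold is established only for $r$ up to roughly $(\log N)^{1/3}$. Finally, we make no claim that the digits of an individual iterate are normal.

\section{Conclusion}\label{sec:conc}

For terminating decimals with $\mu\ne2$, the infinite orbits of the logistic map fall into exactly three classes of fixed digits. In the two stable classes, every other position becomes periodic, with an explicit period and explicit digit counts. Although these digits are periodic, their patterns are equidistributed along almost every run as soon as the run is much longer than the number of possible patterns. For a fixed number of rows, the transition takes place within a bounded number of digits of $rk=\log_{10}N$.

\end{document}
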